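\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

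\begin{document}

\title{Tropical R Maps Characterize Affine Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite-dimensional Kac--Moody algebra with an indecomposable symmetrizable
Cartan matrix is shown to admit a tropical R map with an essential spectral
parameter if and only if it is affine. The same holds for non-degenerate tropical
R maps. The necessity is proved for arbitrary pre-geometric crystals, without
positivity, the Verma relations or the Yang--Baxter equation. For this purpose we
attach a universal M-matrix to every pre-geometric crystal, and deduce from an
R map that the Lie algebra has polynomial growth.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

R-matrices with a spectral parameter are closely tied to affine Lie algebras.
Belavin and Drinfeld \cite{BD} explained this for the classical Yang--Baxter
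equation, starting from a finite-dimensional simple Lie algebra. If one starts
from a Kac--Moody algebra and looks for intertwiners of finite-dimensional
modules, the indefinite types are excluded for a simple reason: their derived
algebras have no non-trivial modules of finite dimension.

For geometric crystals this reason disappears. They were introduced by Berenstein
and Kazhdan \cite{BK}, and Nakashima \cite{N} showed that every symmetrizable
Kac--Moody algebra has finite-dimensional ones, together with their products (see
also \cite{KN}). Accordingly, Kashiwara, Nakashima and Okado \cite{KNO2} defined a
tropical R map for any family $\{X_\lambda\}$ of geometric crystals with products.
It is a birational isomorphism $X_\lambda\times X_\mu\to X_\mu\times X_\lambda$ of
geometric crystals subject to the Yang--Baxter equation and the inversion
relation. Such maps were constructed in \cite{Y} and \cite{Fr} for $A^{(1)}_n$, in
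\cite{KOTY} for $D^{(1)}_n$, and in \cite{KNO2} for four further series; see
\cite{KNO1}, \cite{MN}, \cite{O} for the underlying affine geometric crystals. The
definition leaves open whether hyperbolic or other indefinite algebras give rise
to further solutions of the Yang--Baxter equation.

In this paper we determine the infinite-dimensional algebras for which tropical R
maps exist. Trivial solutions have to be excluded, since a constant family has an
R map which only exchanges the labels. We call the spectral parameter {\it
essential} if the number of parameters of
$X_{\lambda_1}\times\cdots\times X_{\lambda_n}$ that can be recovered from the
functions $\gamma_i$, $\vep_i$ and their derivatives along the crystal operators
is unbounded in $n$. The main result (Theorem \ref{main}) reads as follows.

\medskip
{\it An infinite-dimensional Kac--Moody algebra with an indecomposable
symmetrizable Cartan matrix has a family of geometric crystals with an essential
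spectral parameter and a tropical R map if and only if it is affine.}
\medskip

\noindent
The condition on the parameter may be replaced by non-degeneracy of the R map. The
``only if'' part holds for pre-geometric crystals of any dimension. It assumes no
positive structure, no unipotent structure, no Verma relation, and not even the
Yang--Baxter equation. Essential parameters do occur in indefinite type
(Proposition \ref{example}), so the obstruction really concerns the R map.

Let us describe the proof. In \cite{KOTY} and \cite{KNO2}, tropical R maps are
obtained from explicit M-matrices, and \cite[\S8]{KNO2} gives a provisional
definition of this notion. We show that every pre-geometric crystal has a
canonical M-matrix $M$. It is an infinite triangular matrix acting on a free
algebra, and every R map $(x,y)\mapsto(y',x')$ satisfies $M(x)M(y)=M(y')M(x')$.
Since the crystal is a variety of finite dimension, the homogeneous components of
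$M^{-1}dM$ span a graded space of polynomial growth. By transporting one factor
through a long product, we find inside it a non-zero subspace which is stable
under the Chevalley generators of $\n^-$. Then $\g$ has polynomial growth, and a
theorem of Kac \cite{K1} applies.

Several ingredients are borrowed. The recursion defining $M$ is a variant of the
Chen--Fliess expansion in control theory \cite{Fl}, and the descent by commutators
in Section \ref{sec-growth} is the usual argument for transitive graded Lie
algebras \cite{K1}, \cite{T}. Lax matrices were extracted from given Yang--Baxter
maps in \cite{E} and \cite{SV}. The ``if'' part is the familiar refactorization of
rational loops (cf.\ \cite{RV}, \cite{EP}), which we adapt in order to cover all
affine types; the new assertion is the converse. We do not classify the tropical R
maps of a given affine type, and we make no claim about positivity of those in
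Section \ref{sec-affine}.

\section{\bf Geometric Crystals and Tropical R Maps}

Varieties are irreducible and defined over $\C$. A statement holds for a {\it
general} point if it holds on a dense open set, and for a {\it very general} point
if it holds outside countably many proper closed subsets.

\subsection{Kac--Moody algebras}

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan
matrix, with a realization $(\ft,\{\al_i\},\{\al_i^\vee\})$ such that
$\al_j(\al_i^\vee)=a_{ij}$. Let $\tilde\g=\tilde\n^-\oplus\ft\oplus\tilde\n^+$ be
the Lie algebra generated by $\ft$ and $\se_i,\sff_i$ $(i\in I)$ with the
relations
\[
[\ft,\ft]=0,\quad [h,\se_j]=\al_j(h)\se_j,\quad [h,\sff_j]=-\al_j(h)\sff_j,\quad
[\se_i,\sff_j]=\delta_{ij}\al_i^\vee .
\]
The Kac--Moody algebra is $\g=\tilde\g/\mathfrak r$, where $\mathfrak r$ is the
largest ideal which meets $\ft$ trivially \cite[Ch.~1]{K2}. Let
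$\n^-_k\subset\g$ be the span of the commutators of length $k$ in the $\sff_i$. We
say that $\g$ has {\it polynomial growth} if $\dim\n^-_k$ is bounded by a
polynomial in $k$.

\begin{thm}[\cite{K1}]\label{kac}
If $\g$ has polynomial growth, then $A$ is of finite or affine type.
\end{thm}

\subsection{Geometric crystals}

We follow \cite[\S2, \S7]{KNO2}.

\begin{df}
A {\it pre-geometric crystal} is a variety $X$ with rational $\C^\times$-actions
$e_i^c$ and non-zero rational functions $\gamma_i,\vep_i$ $(i\in I)$ such that
\[
\gamma_j(e_i^cx)=c^{a_{ij}}\gamma_j(x),\qquad \vep_i(e_i^cx)=c^{-1}\vep_i(x).
\]
Each action is required to be defined at $(1,x)$ for general $x$. We call $X$ a
{\it geometric crystal} if, in addition, $e_i$ and $e_j$ satisfy the Verma
relation of \cite[\S2.2]{KNO2} whenever $i\neq j$ and $a_{ij}a_{ji}\le3$. An {\it
isomorphism} is a birational map which commutes with the $e_i^c$ and preserves the
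$\gamma_i$ and $\vep_i$.
\end{df}

Define derivations of $\C(X)$ by
$D_if(x)=\frac{d}{dc}f(e_i^cx)|_{c=1}$ and $\partial_i=\vep_iD_i$. Then
\begin{equation}\label{dgamma}
\partial_i\gamma_j=a_{ij}\vep_i\gamma_j .
\end{equation}
The {\it structure field} $K(X)$ is the smallest subfield of $\C(X)$ which
contains $\C$ and the $\gamma_j$ and is stable under the $\partial_i$. By
\eqref{dgamma} it contains the $\vep_i$, so it is also stable under the $D_i$.

Put $\vp_i=\gamma_i\vep_i$. The product $X\times Y$ of pre-geometric crystals is
the pre-geometric crystal given by
\begin{gather*}
\gamma_i(x,y)=\gamma_i(x)\gamma_i(y),\qquad
\vep_i(x,y)=\vep_i(x)+\gamma_i(x)^{-1}\vep_i(y),\\
e_i^c(x,y)=(e_i^{c_1}x,\ e_i^{c/c_1}y),\qquad
c_1=\frac{c\vp_i(x)+\vep_i(y)}{\vp_i(x)+\vep_i(y)} .
\end{gather*}
This product is associative. Since $dc_1/dc=\vep_i(x)/\vep_i(x,y)$, we have
\begin{equation}\label{dprod}
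\partial_i^{X\times Y}=\partial_i^X+\gamma_i(x)^{-1}\partial_i^Y .
\end{equation}

\subsection{Spectral parameters}

As in all the examples of \cite{KNO2}, families and R maps are taken to depend
algebraically on the parameters. Thus a {\it family} over a variety $\Lambda$ is a
pre-geometric crystal $X$ together with a dominant rational map
$\lambda\colon X\to\Lambda$ which is invariant under all $e_i^c$. Its members are
the fibers of $\lambda$. We allow $\Lambda$ to be a point.

\begin{df}
An {\it exchange map} is an isomorphism $R\colon X\times X\to X\times X$,
$(x,y)\mapsto(y',x')$, such that $\lambda(x')=\lambda(x)$ and
$\lambda(y')=\lambda(y)$. It is a {\it tropical R map} if
\[
R^{(12)}R^{(23)}R^{(12)}=R^{(23)}R^{(12)}R^{(23)},\qquad R^2=\mathrm{id}.
\]
It is {\it non-degenerate} if the map $(x,y)\mapsto(x,y')$ is dominant.
\end{df}

Our non-degeneracy is weaker than that of \cite{E}, where it is verified for the
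tropical R map of type $A^{(1)}_n$.

\begin{df}
Put $K_n=K(X^n)$, regard $\C(\Lambda^n)$ as a subfield of $\C(X^n)$, and set
\[
\rho_n=n\dim\Lambda-\trdeg\bigl(K_n\cdot\C(\Lambda^n)\,/\,K_n\bigr).
\]
The spectral parameter is {\it essential} if the sequence $(\rho_n)$ is unbounded.
\end{df}

The equality $\rho_n=n\dim\Lambda$ says that the values of the functions in $K_n$
determine the $n$ spectral parameters up to finite ambiguity. A constant family
$Y\times\Lambda$ has $\rho_n=0$, and the tropical R map which exchanges its labels
is degenerate.

\begin{thm}\label{main}
Suppose that $A$ is not of finite type. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $A$ is of affine type.
\item There is a family $X$ over $\C^\times$ with a non-degenerate tropical R map,
such that $X^n$ is a geometric crystal and $\rho_n=n$ for all $n\ge1$.
\item Some family of pre-geometric crystals with an essential spectral parameter
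has an exchange map.
\item Some family of pre-geometric crystals has a non-degenerate exchange map.
\end{enumerate}
\end{thm}

Clearly (ii) implies (iii) and (iv). Each of these implies (i), by Theorems
\ref{general} and \ref{nondeg} respectively. The implication from (i) to (ii) is
Theorem \ref{exist}.

\medskip\noindent
{\sl Remark.} If $A$ is of finite type and $X$ is induced from a unipotent
crystal, then $K_n$ is generated by functions pulled back from the Borel subgroup
$B^-$. Hence $\rho_n\le\dim B^-$, and the parameter is not essential.

\section{\bf Universal M-matrices}

\subsection{Operators on the free algebra}\label{operators}

Let $\cA$ be the free associative algebra on the letters $E_i$ $(i\in I)$, graded
by the length of words. Left multiplication by $E_i$ is also denoted by $E_i$. Let
$\cE_k$ be the space of linear operators on $\cA$ which lower the length by $k$,
and put
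\[
\cE=\prod_{k\ge0}\cE_k,\qquad \cE^k=\prod_{s\ge k}\cE_s .
\]
Then $\cE$ is an algebra of operators and the $\cE^k$ are two-sided ideals. An
element of $\cE$ is invertible if its component in $\cE_0$ is. The {\it entries}
of an operator are taken in the basis of words.

An operator which kills $1$ and commutes with all $E_i$ is zero. Consequently the
map
\begin{equation}\label{iota}
\iota_k\colon\cE_k\longrightarrow\cE_0^{\,I^k},\qquad
D\longmapsto\bigl((\ad E_{i_k})\cdots(\ad E_{i_1})D\bigr)_{i_1,\dots,i_k}
\end{equation}
is injective. Let $N_j\in\cE_0$ multiply a word by the number of its letters equal
to $E_j$. Put $\fd=\sum_j\C N_j$ and $H_i=\sum_ja_{ij}N_j$. Define $F_j\in\cE_1$
recursively by
\[
F_j1=0,\qquad [E_i,F_j]=\delta_{ij}H_i .
\]
The operator $F_j$ removes one letter $E_j$, so $[N_i,F_j]=-\delta_{ij}F_j$. Hence
$\se_i\mapsto E_i$, $\sff_i\mapsto F_i$, $h\mapsto\sum_j\al_j(h)N_j$ is a
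representation of $\tilde\g$, as in the proof of \cite[Theorem 1.2]{K2}.

\begin{lem}\label{onto}
The commutators of length $k$ in the $F_j$ span a space of dimension at least
$\dim\n^-_k$.
\end{lem}

\begin{proof}
Let $\mathfrak k$ be the kernel of the action of $\tilde\n^-$. It is graded and
stable under $\ft\oplus\tilde\n^-$. It has no component of length one, because
$F_j(E_iE_i)=-2\delta_{ij}E_i$. Therefore it is also stable under the $\ad\se_i$.
So $\mathfrak k$ is an ideal of $\tilde\g$ meeting $\ft$ trivially, and
$\mathfrak k\subset\mathfrak r$.
\end{proof}

\subsection{The M-matrix of a pre-geometric crystal}

\begin{pro}\label{Mmat}
For every pre-geometric crystal $X$ there is a unique operator
$M=\sum_{k\ge0}M_k$ on $\cA$ with entries in $\C(X)$, where $M_k$ lowers the
length by $k$, such that
\begin{equation}\label{Meq}
M1=1,\qquad \partial_iM=E_iM-\gamma_i^{-1}ME_i\quad(i\in I).
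\end{equation}
It has the following properties.
\begin{enumerate}[{\rm(i)}]
\item $M_0=\prod_j\gamma_j^{N_j}$ and $M_1=\bigl(\sum_j\vep_jF_j\bigr)M_0$.
\item The entries of $M$ generate the field $K(X)$ over $\C$.
\item On a product, $M(x,y)=M(x)M(y)$.
\item Isomorphisms preserve $M$. In particular, every exchange map satisfies
$M(x)M(y)=M(y')M(x')$.
\end{enumerate}
\end{pro}

\begin{proof}
Equation \eqref{Meq} is the recursion $M(E_ia)=\gamma_i(E_i-\partial_i)(Ma)$ for
words $a$, with the initial value $M1=1$. This gives existence and uniqueness.

The two highest homogeneous components of \eqref{Meq} are
\[
M_0E_i=\gamma_iE_iM_0,\qquad \partial_iM_0=E_iM_1-\gamma_i^{-1}M_1E_i .
\]
The first determines $M_0$. By \eqref{dgamma}, the second then reads
$[E_i,M_1M_0^{-1}]=\vep_iH_i$. Since $\iota_1$ is injective, we get (i).

The entries lie in $K(X)$ by the recursion. The field which they generate contains
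the $\gamma_j$ by (i), and it is stable under the $\partial_i$ by \eqref{Meq}.
This proves (ii). By \eqref{dprod}, the derivative $\partial_i(M(x)M(y))$ equals
\[
\bigl(E_iM(x)-\gamma_i(x)^{-1}M(x)E_i\bigr)M(y)
+\gamma_i(x)^{-1}M(x)\bigl(E_iM(y)-\gamma_i(y)^{-1}M(y)E_i\bigr).
\]
The middle terms cancel, so $M(x)M(y)$ satisfies \eqref{Meq}. Now (iii) follows
from uniqueness. So does (iv), since an isomorphism preserves the $\gamma_i$ and
the $\partial_i$.
\end{proof}

The next lemma recovers the individual operators $F_j$ from $M$.

\begin{lem}\label{comm}
For general $(y,y')\in X^2$ we have
\[
M(y,y')M(y',y)^{-1}\equiv1+\sum_j\xi_j(y,y')F_j \pmod{\cE^2},
\]
where the rational functions $\xi_j$ $(j\in I)$ are linearly independent over
$\C$.
\end{lem}

\begin{proof}
Put $u_j=1-\gamma_j^{-1}$. By Proposition \ref{Mmat} (i), the congruence holds
with
\[
\xi_j=\vep_j(y,y')-\vep_j(y',y)=\vep_j(y)u_j(y')-u_j(y)\vep_j(y').
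\]
The functions $1$ and $\gamma_i^{-1}$ $(i\in I)$ are joint eigenfunctions of the
$D_j$. Their systems of eigenvalues are distinct, since the columns of $A$ are
distinct and non-zero. Hence the $u_i$ are linearly independent. A relation
$\sum_jc_j\xi_j=0$ therefore forces each $c_j\vep_j$ to lie in the span of the
$u_i$. On the span of $1$ and the $\gamma_i^{-1}$, the eigenvalues of $D_j$ are
$0$ and the $-a_{ji}$, none of which is $-1$. As $D_j\vep_j=-\vep_j\ne0$, we
obtain $c_j=0$.
\end{proof}

\section{\bf Polynomial Growth}\label{sec-growth}

All our notions are birational. In this section and the next we shrink $X$ so that
it is smooth and affine, and the $\gamma_j^{\pm1}$ and the $\partial_i$ are
regular. Then the entries of $M^{\pm1}$ are regular.

\subsection{The Maurer--Cartan form}

Consider the $\cE$-valued $1$-form
\[
\omega=M^{-1}dM=\sum_{k\ge0}\omega_k,\qquad \omega_0=\sum_jN_j\,d\log\gamma_j .
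\]
Let $\fa_k\subset\cE_k$ be the span of the values of $\omega_k$ on all tangent
vectors of $X$.

\begin{lem}\label{poly}
We have $\iota_k(\fa_k)\subset\fd^{I^k}$, and $\dim\fa_k$ is bounded by a
polynomial in $k$.
\end{lem}

\begin{proof}
Let $\mathrm{Lie}_i$ be the Lie derivative along $\partial_i$, and put
$\nabla_i=\gamma_i\mathrm{Lie}_i$. Substituting \eqref{Meq}, we find
\[
\mathrm{Lie}_i\,\omega=-M^{-1}(\partial_iM)\,\omega+M^{-1}d(\partial_iM)
=\gamma_i^{-1}[E_i,\omega]-d(\gamma_i^{-1})E_i .
\]
Hence $[E_i,\omega_k]=\nabla_i\omega_{k-1}$ for $k\ge1$. The operators $\ad E_i$
act on values and commute with the $\nabla_j$. So the components of
$\iota_k\circ\omega_k$ are
\[
\sum_jN_j\,\nabla_{i_1}\cdots\nabla_{i_k}\,d\log\gamma_j .
\]
This proves the first assertion. It also shows that $\dim\fa_k\le\dim W_k$, where
$W_k$ is the $\C$-span of the scalar forms
$\nabla_{i_1}\cdots\nabla_{i_k}d\log\gamma_j$.

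Embed $X$ as a closed subvariety of $\C^q$ with coordinates $w_1,\dots,w_q$. Let
$\Omega_s$ be the space of restrictions of forms $\sum_ap_a\,dw_a$ with polynomials
$p_a$ of degree at most $s$. There is a constant $C$ such that
$d\log\gamma_j\in\Omega_C$ and $\nabla_i\Omega_s\subset\Omega_{s+C}$ for all
$i,j,s$. Thus $W_k\subset\Omega_{C(k+1)}$, whose dimension is $O(k^q)$.
\end{proof}

\subsection{A criterion}

\begin{pro}\label{criterion}
Suppose that there are subspaces $B_k\subset\fa_k$ $(k\ge k_0)$, not all zero,
such that $[F_i,B_k]\subset B_{k+1}$ for all $i$ and all $k\ge k_0$. Then $A$ is of
finite or affine type.
\end{pro}

\begin{proof}
For an operator $D$ on $\cA$, let $S_m(D)$ be the span of all
$(\ad F_{i_1})\cdots(\ad F_{i_m})D$. Call $D$ {\it tame} if $\dim S_m(D)$ is
bounded by a polynomial in $m$. The commutation relations of \S\ref{operators}
give
\begin{align*}
S_m([F_i,D])&\subset S_{m+1}(D),\\
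S_m([H_i,D])&\subset[H_i,S_m(D)]+S_m(D),\\
S_m([E_i,D])&\subset[E_i,S_m(D)]+S_{m-1}(D)+S_{m-1}([H_i,D]).
\end{align*}
So the tame operators are stable under $\ad F_i$, $\ad H_i$ and $\ad E_i$.

Take $0\ne D\in B_k$. It is tame by Lemma \ref{poly}, as
$S_m(D)\subset\fa_{k+m}$. Some component of $\iota_k(D)$ is non-zero. By Lemma
\ref{poly} again, this component is a tame operator of the form $h=\sum_jc_jN_j$.
Choose $j$ with $c_j\neq0$. Since $[F_j,h]=c_jF_j$, the operator $F_j$ is tame.
Then $H_j=[E_j,F_j]$ is tame, and so is $[F_i,H_j]=a_{ji}F_i$ for each $i$. As $A$
is indecomposable, all the $F_i$ are tame. By Lemma \ref{onto}, $\g$ has
polynomial growth, and Theorem \ref{kac} applies.
\end{proof}

\section{\bf Exchange Maps in Indefinite Type}

\subsection{Leading terms}

For a subspace $V\subset\cE$, let $\gr_kV$ be the image of $V\cap\cE^k$ in
$\cE_k$. The {\it closure} of $V$ is $\bigcap_k(V+\cE^k)$. Conjugation $\Ad g$ by
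an invertible element $g\in\cE$ preserves every $\cE^k$. So it preserves
closedness and the numbers $\dim\gr_kV$.

\begin{lem}\label{finite}
Let $V,U\subset\cE$ be subspaces with $\dim U<\infty$. Then $\gr_k(V+U)=\gr_kV$ for
all large $k$. If $V$ is closed, so is $V+U$.
\end{lem}

\begin{proof}
For each $k$ with $\gr_k(V+U)\ne\gr_kV$, choose an element of $(V+U)\cap\cE^k$
whose component in $\cE_k$ is not in $\gr_kV$. These elements are linearly
independent modulo $V$, so there are at most $\dim U$ of them.

If $V$ is closed, the images $\bar\cE^k$ of the $\cE^k$ in $\cE/V$ have zero
intersection. So the image $\bar U$ of $U$ meets $\bar\cE^k$ trivially for large
$k$. If $v\in u_k+\bar\cE^k$ with $u_k\in\bar U$ for all $k$, the sequence $u_k$
is therefore eventually constant, and $v\in\bar U$.
\end{proof}

\begin{lem}\label{key}
Let $\fb\subset\prod_k\fa_k$ and $\fc\subset\cE$ be subspaces with
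$\dim\gr_k\fb=\dim\gr_k\fc$ for all $k$. Suppose that for general $g\in X^2$ there
is a finite-dimensional space $U_g\subset\cE$ with
\[
\Ad M(g)\,(\fc)\subset\fb+U_g .
\]
Then there is $k_0$ such that $[F_i,\gr_k\fb]\subset\gr_{k+1}\fb$ for all $i$ and
all $k\ge k_0$. If all $U_g$ are zero, we can take $k_0=0$.
\end{lem}

\begin{proof}
Take $(y,y')$ such that the hypothesis holds for both $(y,y')$ and $(y',y)$. Put
\[
\fc'=\Ad M(y',y)(\fc),\qquad u=M(y,y')M(y',y)^{-1},\qquad
V=\fb+U_{(y,y')}+U_{(y',y)} .
\]
Then $V$ contains $\fc'$ and $\Ad u(\fc')$. By Lemma \ref{finite} there is $k_1$
with $\gr_kV=\gr_k\fb$ for $k\ge k_1$, and $k_1=0$ will do if $V=\fb$. For
$k\ge k_1$ we have $\gr_k\fc'\subset\gr_k\fb$. Both spaces have the same finite
dimension, so they are equal.

Write $u\equiv1+\xi$ modulo $\cE^2$ with $\xi\in\cE_1$. Let $v\in\fc'\cap\cE^k$
have the component $v_k$ in $\cE_k$. Then $\Ad u(v)-v$ lies in $V\cap\cE^{k+1}$,
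and its component in $\cE_{k+1}$ is $[\xi,v_k]$. Therefore
$[\xi,\gr_k\fb]\subset\gr_{k+1}\fb$ for $k\ge k_1$. By Lemma \ref{comm}, there are
finitely many such pairs $(y,y')$ whose elements $\xi$ span $\sum_i\C F_i$. Let
$k_0$ be the largest of the corresponding numbers $k_1$.
\end{proof}

For $g\in X^m$, let $T(g)\subset\cE$ be the image of the tangent space of $X^m$ at
$g$ under $\omega=M^{-1}dM$. It has finite dimension. By Proposition \ref{Mmat}
(iii), a tangent vector $(v,w)$ at a point $(g,h)\in X^m\times X^{m'}$ satisfies
\begin{equation}\label{omega}
\omega(v,w)=\Ad M(h)^{-1}\omega(v)+\omega(w).
\end{equation}
For a closed subvariety $Y\subset X$, let $\fb(Y)$ be the closure of
$\sum_{y\in Y}T(y)$. Here $T(y)$ comes from the full tangent space of $X$ at $y$.
We have $\fb(Y)\subset\prod_k\fa_k$. Modulo $\cE^k$, the form $\omega$ on $X$ is
regular with values in a finite-dimensional space. Hence $\fb(Y)$ does not change
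if $y$ is restricted to a dense subset of $Y$.

\subsection{Non-degenerate exchange maps}

\begin{thm}\label{nondeg}
If $A$ is of indefinite type, every exchange map is degenerate.
\end{thm}

\begin{proof}
Suppose that $R(x,y)=(y',x')$ is non-degenerate, and put $\fb=\fb(X)$. At a
general point the map $(x,y)\mapsto(x,y')$ is \'etale. So every tangent vector $v$
at $x$ extends to a tangent vector $(v,w)$ along which $y'$ is stationary. From
$M(x)M(y)=M(y')M(x')$ and \eqref{omega} we get
\[
\Ad M(y)^{-1}\omega(v)+\omega(w)\in T(x').
\]
Thus $\Ad M(y)^{-1}(\fb)\subset\fb$ for general $y$. Both sides are closed and
have the same finite dimension modulo each $\cE^k$, so they are equal. Lemma
\ref{key} applies with $\fc=\fb$ and $U_g=0$. Moreover $\gr_0\fb\ne0$, because the
$\gamma_j$ are not constant. Then the spaces $B_k=\gr_k\fb$ $(k\ge0)$ contradict
Proposition \ref{criterion}.
\end{proof}

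\subsection{Arbitrary exchange maps}

\begin{thm}\label{general}
Let $A$ be of indefinite type, and let $X$ be a family with an exchange map $R$.
Then the sequence $(\rho_n)$ is bounded.
\end{thm}

\begin{proof}
{\it Step 1: transport through long products.}
Applying $R$ a total of $m$ times, we move the first factor of $X^{m+1}$ to the
right end. This gives a birational map which preserves $M$,
\[
R_m\colon X\times X^m\longrightarrow X^m\times X .
\]
Let $\sigma_g(x)$ be the last component of $R_m(x,g)$. If $R_m$ is a local
isomorphism at $(x,g)$, then $\omega$ has the same image at $(x,g)$ and at
$R_m(x,g)$. So \eqref{omega} gives
\begin{equation}\label{transport}
T(\sigma_g(x))\subset\Ad M(g)^{-1}\,T(x)+T(g).
\end{equation}

For general $g\in X^m$, let $Y_g\subset X$ be the closure of the image of the
rational map $\sigma_g$. It is irreducible, and its dimension $d_m$ does not depend
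on the general point $g$. The map $(x,g)\mapsto\sigma_g(x)$ is dominant. Hence, for
general $(x,g,h)$, the expression $\sigma_h(\sigma_g(x))$ is defined and equals
$\sigma_{(g,h)}(x)$. It follows that $Y_{(g,h)}\subset Y_h$, and that
$d_1\ge d_2\ge\cdots$. Fix $l\ge1$ such that $d_m=d_l$ for all $m\ge l$. Then
\begin{equation}\label{stable}
Y_{(g,h)}=Y_h\qquad\text{for general }(g,h)\in X^m\times X^l .
\end{equation}

Write $\fb_h=\fb(Y_h)$ for $h\in X^l$. The dimension of $\fb_h$ modulo $\cE^k$ is
the maximum, over $x_1,\dots,x_r$, of the dimension of $\sum_aT(\sigma_h(x_a))$
modulo $\cE^k$, where $r=\sum_{s<k}\dim\fa_s$. By semicontinuity of rank it is
constant for general $h$. Therefore the whole sequence $(\dim\gr_k\fb_h)_{k\ge0}$
is the same for all very general $h$.

\smallskip
{\it Step 2: $\fb_h$ has finite dimension.}
Take a very general pair $(h,h')\in X^l\times X^l$ and a general $g\in X^2$. Let
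$x$ run over a sufficiently small dense open subset of $X$. By \eqref{stable}, the
points $\sigma_{(g,h')}(\sigma_h(x))$ are dense in $Y_{h'}$. Also $R_{l+2}$ is a
local isomorphism at $(\sigma_h(x),g,h')$, since the map
$(x,h,g,h')\mapsto(\sigma_h(x),g,h')$ is dominant. Applying \eqref{transport} at
these points and using Lemma \ref{finite} to pass to closures, we obtain
\[
\fb_{h'}\subset\Ad\bigl(M(g)M(h')\bigr)^{-1}(\fb_h)+T(g,h').
\]
Together with Step 1, this shows that $\fb=\fb_h$ and $\fc=\Ad M(h')(\fb_{h'})$
satisfy the hypotheses of Lemma \ref{key}. Since $A$ is of indefinite type,
Proposition \ref{criterion} forces $\gr_k\fb_h=0$ for all $k\ge k_0$. Hence
$\fb_h\cap\cE^{k_0}=0$. So $b=\dim\fb_h$ is finite, and it does not depend on the
very general point $h$.

\smallskip
{\it Step 3: counting parameters.}
Let $p=(x_1,\dots,x_n,h)$ be a very general point of $X^n\times X^l$. Write
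$d\lambda$ for the differential at $p$ of the map $X^{n+l}\to\Lambda^{n+l}$. In
characteristic zero, transcendence degree is the rank of differentials. So
Proposition \ref{Mmat} (ii) gives
\begin{equation}\label{rho}
\rho_{n+l}=(n+l)\dim\Lambda-\dim d\lambda(\ker\omega_p).
\end{equation}
For $1\le a\le n$, move the $a$-th factor to the right end by means of $R$. This is
a local isomorphism at $p$ which preserves $M$, and the new last factor $z_a$ lies
in $Y_h$. Let $V_a$ be the space of tangent vectors at $p$ which, after this move,
vary only the last factor. By \eqref{omega}, we have
$\omega(V_a)=T(z_a)\subset\fb_h$. As $R$ exchanges the spectral parameters,
$d\lambda$ maps $V_a$ onto the tangent space of the $a$-th copy of $\Lambda$.

Put $V=\sum_aV_a$. Then $\dim d\lambda(V)=n\dim\Lambda$, and $V\cap\ker\omega_p$
has codimension at most $b$ in $V$. By \eqref{rho},
\[
\rho_{n+l}\le b+l\dim\Lambda\qquad\text{for all }n\ge1. \qedhere
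\]
\end{proof}

\section{\bf Tropical R Maps in Affine Type}\label{sec-affine}

\subsection{Loops}

Let $J\subset I$ be a subset such that $(a_{ij})_{i,j\in J}$ is of affine type
$X_N^{(r)}$. Let $\mathring G$ be the simply connected simple group of type $X_N$,
regarded as a matrix group, and let $\mathring\g$ be its Lie algebra. By
\cite[Ch.~8]{K2}, $\mathring G$ has an automorphism $\vartheta$ of some finite order
$m$ with the following property. Put $\zeta=\exp(2\pi\sqrt{-1}/m)$, and let
$\mathring\g_k$ be the $\zeta^k$-eigenspace of $\vartheta$. Then the derived affine
algebra modulo its center, with the principal gradation, is
\[
\cL=\bigoplus_{k\in\mathbb Z}\cL_k,\qquad \cL_k=z^k\mathring\g_k .
\]
The images of the generators are again denoted by $\se_j,\sff_j,\al_j^\vee$
$(j\in J)$. They span $\cL_1$, $\cL_{-1}$ and $\cL_0$ respectively. The values of
the $\se_j$ at $z=1$ generate $\mathring\g$. Hence no non-zero element of $\cL_k$
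commutes with all $\se_j$.

\begin{lem}\label{observe}
Let $Y$ be a pre-geometric crystal, and let $u=\exp\sum_{k\ge1}u_k$ with
$u_k\in\cL_{-k}\otimes\C(Y)$. Suppose that $u_1=\sum_{j\in J}\vep_j\sff_j$ and
\begin{equation}\label{ueq}
\partial_ju=\se_ju-u(\se_j+\vep_j\al_j^\vee)\qquad(j\in J).
\end{equation}
Then all $u_k$ have coefficients in $K(Y)$. If $\Ad u$ is the expansion of a
rational function of $z$, its poles are algebraic over $K(Y)$.
\end{lem}

\begin{proof}
Multiply \eqref{ueq} by $u^{-1}$ on the left and take the component of degree
$1-k$, where $k\ge2$. This expresses $[\se_j,u_k]$ as a Lie polynomial in $\se_j$
and the elements $u_s$, $\partial_ju_s$ with $s<k$. The map
$v\mapsto([\se_j,v])_{j\in J}$ is injective on $\cL_{-k}$, so the first assertion
follows by induction. A power series over $K(Y)$ which is rational over an
extension field is rational over $K(Y)$. This gives the second assertion.
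\end{proof}

\subsection{The varieties}

In the rest of this section $A$ is affine and $J=I$. For $p\in\C^\times$, let
$\Gr_p=\mathring G((z-p))/\mathring G[[z-p]]$ be the affine Grassmannian, with base
point $o$. We use the following standard facts (see \cite[\S1--\S3]{Z}). For
distinct $p_1,\dots,p_s$, a point of $\prod_a\Gr_{p_a}$ defines a
$\mathring G$-bundle on $\mathbb P^1$ trivialized away from the $p_a$. Triviality of
this bundle is an open condition, also when the $p_a$ vary. It holds precisely when
the given cosets are represented by one rational map
$g\colon\mathbb P^1\to\mathring G$ which is regular away from the $p_a$. With the
normalization $g(0)=1$, this map is unique and depends algebraically on the data.

Let $Z_p\subset\Gr_p$ be the closure of the set of points $\exp(v/(z-p))\,o$, where
$v$ runs over the minimal non-zero nilpotent orbit. This is the Schubert variety of
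the short dominant coroot. It contains $o$ and is stable under
$\mathring G[[z-p]]$.

Let $L_1,\dots,L_n\in\C^\times$ have distinct $m$-th powers. Define
$X_{L_1,\dots,L_n}$ to be the set of rational maps
$g\colon\mathbb P^1\to\mathring G$ which are regular away from the points
$\zeta^sL_a$ and satisfy
\[
g(\zeta z)=\vartheta(g(z)),\qquad g(0)=1,\qquad g\,o\in Z_{L_a}\quad(1\le a\le n).
\]
A coset $q$ at $L_a$ determines the cosets $\vartheta^s(q(\zeta^{-s}z))$ at the
points $\zeta^sL_a$. If the resulting bundle is trivial, its normalized section
satisfies $g(\zeta z)=\vartheta(g(z))$ by uniqueness. Hence $X_{L_1,\dots,L_n}$ is
an open subset of $\prod_aZ_{L_a}$. It is non-empty, since it contains $g=1$.

\begin{lem}\label{factor}
The multiplication map
$X_{L_1}\times\cdots\times X_{L_n}\to X_{L_1,\dots,L_n}$ is injective and
birational.
\end{lem}

\begin{proof}
It is well defined, because $g_b$ is regular at $L_a$ for $b\ne a$. The coset of
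$g_1\cdots g_n$ at $L_1$ is that of $g_1$, and so determines $g_1$. Injectivity
follows by induction. Both varieties are irreducible of the same dimension.
\end{proof}

\subsection{The crystal structure and the R map}

The group $\mathring G^\vartheta$ is connected and reductive with the abelian Lie
algebra $\cL_0$, so it is a torus. Expanding $g\in X_{L_1,\dots,L_n}$ at
$z=\infty$, write
\[
g=ut,\qquad t=g(\infty),\qquad u=1+\sum_j\vep_j(g)\sff_j+O(z^{-2}),\qquad
\Ad t(\se_j)=\gamma_j(g)\se_j .
\]
Then $\gamma_j(g_1g_2)=\gamma_j(g_1)\gamma_j(g_2)$ and
$\vep_j(g_1g_2)=\vep_j(g_1)+\gamma_j(g_1)^{-1}\vep_j(g_2)$.

No $\vep_j$ vanishes identically on $X_L$. Indeed, for small $\tau$, the element of
$X_L$ with the coset $\exp(\tau Lv/(z-L))\,o$ is
\[
1+\tau\sum_{s=0}^{m-1}\frac{z}{z-\zeta^sL}\,\vartheta^s(v)+O(\tau^2),
\]
since its linear term is determined by its polar parts and its vanishing at $0$.
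The coefficient of $\tau z^{-1}$ is $mL$ times the projection of $v$ to
$\mathring\g_{-1}$, and the minimal orbit spans $\mathring\g$. It follows that no
$\vep_j$ vanishes identically on $X_{L_1,\dots,L_n}\supset X_{L_1}$.

Put $x_j(a)=\exp(a\se_j)$ and $y_j(a)=\exp(a\sff_j)$. Following \cite{BK}, define
\begin{equation}\label{eloop}
e_j^c(g)=x_j\Bigl(\frac{c-1}{\vep_j(g)}\Bigr)\,g\;
x_j\Bigl(\frac{c^{-1}-1}{\vp_j(g)}\Bigr).
\end{equation}

\begin{lem}\label{crystal}
These data make $X_{L_1,\dots,L_n}$ a geometric crystal, and the map of Lemma
\ref{factor} is an isomorphism.
\end{lem}

\begin{proof}
The loops $x_j(a)$ are polynomial in $z$ and equal to $1$ at $z=0$. So
\eqref{eloop} preserves all the conditions at finite points. At infinity, write
$g=u'y_j(\vep_j)t$. Here $u'$ belongs to the pro-unipotent group attached to the
negative roots other than $-\al_j$, which is normalized by $x_j(a)$. In $SL_2$ we
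have
\[
x_j(a)y_j(\vep)=y_j(\vep/c)\,\al_j^\vee(c)\,x_j(a/c),\qquad c=1+a\vep .
\]
Hence $e_j^c(g)$ is regular at infinity, with $\vep_j$ replaced by $\vep_j/c$ and
$t$ by $\al_j^\vee(c)t$. With this, $e_j^{c}e_j^{c'}=e_j^{cc'}$ is immediate from
\eqref{eloop}, and we have a pre-geometric crystal.

For $g=g_1g_2$, put $a=(c-1)/\vep_j(g)$ and $c_1=1+a\vep_j(g_1)$. Insert
$x_j(-a')x_j(a')$ between $g_1$ and $g_2$, where $a'=a/(c_1\gamma_j(g_1))$. Since
$1+a'\vep_j(g_2)=c/c_1$, we get $e_j^c(g)=e_j^{c_1}(g_1)\,e_j^{c/c_1}(g_2)$. This is
the product rule.

Let $i\ne j$ and $a_{ij}a_{ji}\le3$. Let $B^-_{ij}$ and $U_{ij}$ be the negative
Borel subgroup and the positive unipotent subgroup of the Levi subgroup for
$\{i,j\}$. Each side of the Verma relation sends $g$ to an element $xgx'$. Here
$x,x'\in U_{ij}$ are rational functions of the two parameters and of the component
of $g$ in $B^-_{ij}$, regular wherever the values of $\vep_i,\vep_j$ which occur
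are non-zero. The Verma relation holds on $B^-_{ij}$ \cite{BK}, and a general
element of $B^-_{ij}$ has trivial stabilizer in $U_{ij}\times U_{ij}$. So the two
sides give the same pair $(x,x')$, and the relation holds for $g$.
\end{proof}

\begin{thm}\label{exist}
The family $X=\{(L,g)\mid L\in\C^\times,\ g\in X_L\}$ satisfies condition {\rm(ii)}
of Theorem \ref{main}.
\end{thm}

\begin{proof}
By Lemma \ref{crystal}, each $X^n$ is a geometric crystal. We have
$X_{L_1,L_2}=X_{L_2,L_1}$. By Lemmas \ref{factor} and \ref{crystal}, the equation
\[
g_1g_2=g_2'g_1'\qquad(g_a,g_a'\in X_{L_a})
\]
therefore defines an exchange map. The Yang--Baxter equation and the inversion
relation follow from the injectivity in Lemma \ref{factor}. The coset of $g_2'$ at
$L_2$ is obtained from that of $g_2$ by the automorphism $g_1$ of $Z_{L_2}$. So the
map is non-degenerate.

Differentiating \eqref{eloop} gives $\partial_jg=\se_jg-\gamma_j^{-1}g\se_j$, and
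we have $\partial_jt=\vep_j\al_j^\vee t$. Thus, for $g=g_1\cdots g_n$, the loop
$u=gt^{-1}$ satisfies \eqref{ueq} on $X^n$. At the generic point the coset of $g$
at $L_a$ is not $o$, so $\Ad u$ has a pole at $L_a$. By Lemma \ref{observe}, all
$L_a$ are algebraic over $K_n$, that is, $\rho_n=n$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{\bf An Essential Parameter in Indefinite Type}

We finally show that Theorem \ref{general} fails without the exchange map. Let
$I=\{0,1,2,3,4\}$, and let $A$ be symmetric with
\[
a_{01}=a_{34}=-2,\qquad a_{12}=a_{23}=-1,
\]
the other entries above the diagonal being zero. It is of indefinite type. For
$L\in\C^\times$, let $X_L=(\C^\times)^5$ with coordinates $t_0,\dots,t_4$, and let
$X$ be the total space. Let $e_i^c$ multiply $t_i$ by $c$, and put
$\gamma_j=\prod_it_i^{a_{ij}}$ and
\[
\vep_0=\frac{Lt_1}{t_0},\quad \vep_1=\frac{t_0}{t_1},\quad
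\vep_2=\frac{t_1t_3}{t_2},\quad \vep_3=\frac{t_4}{t_3},\quad
\vep_4=\frac{t_3}{t_4}.
\]
These formulas are geometric versions of Kashiwara's crystal structures on the
root lattice \cite{Ka}. They are subtraction-free, and each $X_L$ is a single
orbit.

\begin{pro}\label{example}
All $X^n$ are geometric crystals and $\rho_n=n$. The family has no exchange map.
\end{pro}

\begin{proof}
Let $i\ne j$ and $a_{ij}a_{ji}\le3$. After freezing the other coordinates and
rescaling $t_i$ and $t_j$, we obtain the Schubert cell crystal
$B^-_{\mathbf i}\cdot\xi$ of \cite[\S2.3]{KNO2} for $\mathbf i=(i,j)$ or $(j,i)$. It
is induced from a unipotent crystal, so the Verma relation holds on all products
\cite{BK}, \cite{N}.

For $(p_1,\dots,p_n)\in X^n$, put
$w_{a,i}=\vep_i(p_a)\prod_{b<a}\gamma_i(p_b)^{-1}$ and
$s_{a,i}=\sum_{b\le a}w_{b,i}$, so that $\vep_i=s_{n,i}$. Since
$\gamma_0\gamma_1=\gamma_3\gamma_4=t_2^{-1}$, we have
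\[
P_a:=w_{a,0}w_{a,1}=L_aQ_a,\qquad Q_a:=w_{a,3}w_{a,4}=\prod_{b<a}t_2(p_b).
\]
Take $J=\{0,1\}$ and
\[
\se_1=z^2\sff_0=\begin{pmatrix}0&z\\0&0\end{pmatrix},\qquad
\se_0=z^2\sff_1=\begin{pmatrix}0&0\\z&0\end{pmatrix},\qquad
v_a=1+w_{a,0}\sff_0+w_{a,1}\sff_1 .
\]
For $i,j\in J$, formula \eqref{dprod} gives
$\partial_jw_{a,i}=-a_{ji}(s_{a-1,j}+\frac12w_{a,j})w_{a,i}$. Equivalently,
\[
\partial_jv_a=(\se_j+s_{a-1,j}\al_j^\vee)\,v_a-v_a\,(\se_j+s_{a,j}\al_j^\vee).
\]
Hence $v=v_1\cdots v_n$ satisfies \eqref{ueq}, and so does $u=(\det v)^{-1/2}v$.
We have $\det v=\prod_a(1-P_az^{-2})$, and the functions $P_a$ are distinct. So $v$
has rank one at $z^2=P_a$, and $\Ad u$ has a pole there. By Lemma \ref{observe}, the
$P_a$ are algebraic over $K_n$. The same argument with $J=\{3,4\}$ applies to the
$Q_a$. Thus the $L_a=P_a/Q_a$ are algebraic over $K_n$, and $\rho_n=n$. The last
assertion follows from Theorem \ref{general}.
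\end{proof}

\end{document}
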